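\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\scrC}{{\mathscr C}}
\newcommand{\scrG}{{\mathscr G}}

\begin{document}
\title[Integrality and inertia invariants]{Integrality over local fields\\ and inertia invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a simpler proof of the integrality theorem of Deligne and Esnault (\cite{DE}, Theorem 0.2), which uses neither semi-stable reduction nor vanishing cycles. The point is that integrality can be tested on the invariants of inertia, and that these are controlled by the Leray spectral sequence on a regular model.

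\medskip

Let $R$ be an excellent henselian (for instance, complete) discrete valuation ring, with fraction field $K$ and with residue field $k$ of finite cardinality $q$. Fix a prime $\ell\nmid q$ and a set $T$ of primes. Let $I\subset\Gal(\bar K/K)$ be the inertia group, and let $\Phi\in\Gal(\bar K/K)$ lift the geometric Frobenius $F$ of $k$. For a closed point $v$ of a $K$-scheme of finite type, with residue field $K_v$, we write $\kappa(v)$ and $\Phi_v$ for the analogues of $k$ and $\Phi$. A bar on a scheme over $K$ or $k$ denotes base change to the algebraic closure. Sheaves are constructible $\Q_\ell$-sheaves, and representations are continuous and of finite dimension over $\Q_\ell$. Coefficients in a finite extension of $\Q_\ell$, hence in $\bar\Q_\ell$, are covered by restriction of scalars, which only adds to the eigenvalues their conjugates.

\begin{defn}[\cite{DeInt}, 5.1, \cite{DE}, 0.1]
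An endomorphism is \emph{$T$-integral}, or \emph{integral} for short, if its eigenvalues are integral over $\Z[\frac1t,\ t\in T]$. A Galois representation of $K$ (resp.\ of $k$) is integral if $\Phi$ (resp.\ $F$) is integral on it. A sheaf on a scheme of finite type over $K$ or $k$ is integral if its stalks at all closed points are.
\end{defn}

By \cite{DeWeII}, (1.7.4), the condition does not depend on the lifting $\Phi$, and it can be checked after a finite extension of $K$. It is stable under subquotients, extensions, the twist $(-1)$ and inverse images. It is also stable under direct images by finite morphisms, whose stalks become sums of stalks after a finite extension.

\begin{thm}[Deligne--Esnault]\label{thm:int}
Let $f:V\to W$ be a separated morphism of $K$-schemes of finite type, and let $\scrC$ be a $T$-integral sheaf on $V$. Then every $R^if_!\scrC$ is $T$-integral. Moreover, for a closed point $w\in W$ with fiber of dimension $n$, the endomorphism $|\kappa(w)|^{n-i}\Phi_w$ of $(R^if_!\scrC)_{\bar w}$ is $T$-integral.
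\end{thm}

Separatedness is assumed only so that $Rf_!$ is defined. The proof applies the lemma below twice: to the local fundamental groups of a model, and then to $\Gal(\bar K/K)$. Its mechanism is classical. The commutation rule between Frobenius and the logarithm of inertia comes from Grothendieck's proof of the monodromy theorem (\cite{SeTa}, Appendix), and Deligne uses it in \cite{DeWeII}, (1.8.4) to pass from the weights of the invariants to all the weights.

Call a representation \emph{small} if it has a stable lattice $L$ such that the action on $L/\ell^2L$ is trivial. Any representation of a profinite group is small on some open subgroup.

\begin{lem}\label{lem:inv}
Let $\kappa$ be a finite extension of $k$, with geometric Frobenius $F_\kappa$. Let
$$
1\to P\to G\to\Gal(\bar k/\kappa)\to1
$$
be an exact sequence of profinite groups, in which the maximal pro-$\ell$ quotient of $P$ is $G$-equivariantly isomorphic to $\Z_\ell(1)^r$. Let $M$ be a small representation of $G$. If $F_\kappa$ is integral on $M^P$, then
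\begin{itemize}
\item[(i)] every lifting $\varphi\in G$ of $F_\kappa$ is integral on $M$;
\item[(ii)] $F_\kappa$ is integral on $H^1(P,M)$.
\end{itemize}
\end{lem}

\begin{proof}
The kernel of $P\to\Z_\ell(1)^r$ has no nontrivial pro-$\ell$ quotient. As $M$ is small, this kernel acts trivially, and dividing by it changes neither $M^P$ nor $H^1(P,M)$. So let $P=\Z_\ell(1)^r$, and put $Q=|\kappa|$.

(i) For $\tau\in P$, smallness ensures that $N_\tau=\log\tau$ is defined on $M$ and that $\tau$ acts as $\exp N_\tau$. From $\varphi^{-1}\tau\varphi=\tau^Q$ we get
$$
\varphi N_\tau=Q^{-1}N_\tau\varphi .
$$
Let $\alpha$ be an eigenvalue of $\varphi$. Take the largest integer $a\ge0$ for which $\beta=\alpha/Q^a$ is an eigenvalue, and let $e\in M\otimes\bar\Q_\ell$ be an eigenvector for $\beta$. Since $\beta/Q$ is not an eigenvalue, $N_\tau e=0$ for all $\tau$. Thus $e$ is fixed by $P$. Hence $\beta$ is integral, and so is $\alpha=Q^a\beta$.

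(ii) There is nothing to prove if $r=0$. Otherwise let $P_1\subset P$ be a factor $\Z_\ell(1)$. As $P_1\simeq\Z_\ell$, one has $H^1(P_1,M)=\Hom(P_1,M_{P_1})=M_{P_1}(-1)$, and the inflation-restriction sequence reads
$$
0\to H^1(P/P_1,M^{P_1})\to H^1(P,M)\to M_{P_1}(-1).
$$
The left term is integral by induction on $r$, and the right term by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
We begin with the usual reduction to curves, which goes back to \cite{DeInt}. Since $Rf_!$ commutes with base change, we may take $W=\Spec K$. The two assertions then combine into the following one:
\begin{equation}\label{eq:claim}
\text{if $\dim V\le n$, then $H^i_c(\bar V,\scrC)(m)$ is integral for $m\le\max(0,i-n)$.}
\end{equation}
By excision we may assume $V$ affine. Noether normalization gives a finite morphism $V\to\A^n$, and taking the direct image we may assume $V=\A^n$. The case $n=0$ is trivial. Suppose the case $n=1$ known for all $K$, and let $h:\A^n\to\A^{n-1}$ be a projection. The twist of $R^bh_!\scrC$ by $\max(0,b-1)$ is then integral. By induction on $n$, the group $H^a_c(\bar\A^{n-1},R^bh_!\scrC)(m)$ is integral for
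$$
m\le\max(0,a-n+1)+\max(0,b-1).
$$
This bound is at least $\max(0,a+b-n)$, so the Leray spectral sequence gives \eqref{eq:claim}.

For $n=1$, let $U\subset\A^1$ be a dense open subset on which $\scrC$ is lisse. Then $H^0_c(\bar\A^1,\scrC)$ embeds in the sum of the stalks outside $\bar U$. By duality, $H^2_c(\bar\A^1,\scrC)(1)=H^2_c(\bar U,\scrC)(1)$ is a quotient of the stalk at a rational point of $U$. Finally $H^1_c(\bar\A^1,\scrC)$ is a quotient of $H^1_c(\bar U,\scrC)$. It therefore remains to prove that \emph{$H^1_c(\bar V,\scrC)$ is integral if $V$ is a smooth curve and $\scrC$ is lisse and integral}.

\medskip

We are free to replace $V$ by a finite \'etale covering, since the pull-back on $H^1_c$ is injective. We are also free to enlarge $K$, and to treat the components of $V$ one at a time. So we arrange first that $\scrC$ is a small representation of $\pi_1(V)$. We then enlarge $K$ until $V$ is the complement of a finite set $Z$ of rational points in a smooth projective connected curve $V_1$, and
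$$
H=H^1(\bar V,\scrC)
$$
is a small representation of $\Gal(\bar K/K)$. Let $j:V\to V_1$ be the inclusion. The inclusions $j_!\scrC\subset j_*\scrC$ and $H^1(\bar V_1,j_*\scrC)\subset H$ give an exact sequence
\begin{equation}\label{eq:boundary}
\bigoplus_{z\in Z}(j_*\scrC)_{\bar z}\to H^1_c(\bar V,\scrC)\to H .
\end{equation}
We show that both ends are integral.

By resolution of singularities for excellent surfaces, $V_1$ is the generic fiber of a regular scheme $X$, proper and flat over $R$, such that $X\setminus V$ is the support of a strict normal crossing divisor (\cite{Lip}; see \cite{Liu}, 8.3.51 and 9.2.26). Nothing is required of the multiplicities of the special fiber $Y$. Let $u:V\to X$ be the inclusion. The sheaves $R^bu_*\scrC$ are constructible (\cite{DeFin}, 1.1, \cite{DeWeII}, (1.1)).

Fix a closed point $y\in Y$, with residue field $\kappa(y)$ and geometric Frobenius $F_y$. Choose regular parameters $x_1,x_2$ at $y$ such that $X\setminus V$ has the local equation $x_1\cdots x_r=0$, where $r\le2$. Let $X_{(y)}$ and $X_{(\bar y)}$ be the henselization and the strict henselization, and put
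$$
G_y=\pi_1(V\times_XX_{(y)}),\qquad P_y=\pi_1(V\times_XX_{(\bar y)}).
$$
Then $G_y/P_y=\Gal(\bar k/\kappa(y))$. Abhyankar's lemma (\cite{SGA1}, XIII, 5.3) says that the maximal pro-$\ell$ quotient of $P_y$ is the Galois group $\Z_\ell(1)^r$ obtained by adjoining the $\ell$-power roots of $x_1,\dots,x_r$. The sheaf $\scrC$ gives a small representation $M$ of $G_y$, and
$$
(u_*\scrC)_{\bar y}=M^{P_y},\qquad (R^1u_*\scrC)_{\bar y}=H^1(P_y,M),
$$
because in degrees $0$ and $1$ the cohomology of a lisse sheaf is that of the fundamental group.

The ring $B=\mathcal O_{X,y}/(x_1-x_2)$ is a discrete valuation ring with uniformizer $x_1=x_2$, so its generic point $v$ lies in $V$. This local ring is quasi-finite over the henselian ring $R$, hence finite and henselian. Thus $v$ is a closed point of $V$ with $\kappa(v)=\kappa(y)$, and $\Spec B\to X$ factors through $X_{(y)}$. The image of $\Phi_v$ in $G_y$ is a lifting of $F_y$, and it is integral on $M\simeq\scrC_{\bar v}$ by hypothesis. In particular $F_y$ is integral on $M^{P_y}$. Lemma \ref{lem:inv} now shows that
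\begin{itemize}
\item[(a)] every lifting of $F_y$ to $G_y$ is integral on $M$;
\item[(b)] the restrictions of $u_*\scrC$ and $R^1u_*\scrC$ to $Y$ are integral.
\end{itemize}

Statement (a) settles the left end of \eqref{eq:boundary}. Indeed, a point $z\in Z$ extends to a section of $X$, which factors through $X_{(y)}$ for some $y\in Y(k)$. The henselization $V_{1(z)}$ therefore maps to $X_{(y)}$, and the decomposition group $G_z=\pi_1(V_{1(z)}\setminus\{z\})$ maps to $G_y$. The stalk $(j_*\scrC)_{\bar z}$ is a subspace of $M$, on which $\Phi$ acts through any of its preimages in $G_z$. The image in $G_y$ of such a preimage is a lifting of $F_y$.

Statement (b) settles the right end. Let $K^u$ be the maximal unramified extension of $K$. The Leray spectral sequence of $u$ over the strict henselization of $R$, together with proper base change, gives an $F$-equivariant exact sequence
\begin{equation}\label{eq:leray}
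0\to H^1(\bar Y,u_*\scrC)\to H^1(V\otimes_KK^u,\scrC)\to H^0(\bar Y,R^1u_*\scrC).
\end{equation}
As $I$ has $\ell$-cohomological dimension $1$, the Hochschild--Serre spectral sequence shows that the middle term maps onto $H^I$. (Both facts hold modulo each power of $\ell$, where all the groups are finite, and so pass to the limit.) Over a finite field, the cohomology of an integral sheaf on a proper scheme is integral (\cite{DeInt}, 5.2.2).\footnote{We need this only for a sheaf $\scrG$ on the curve $Y$, where Deligne's argument is as follows. The groups $H^0$ and $H^2(1)$ are subquotients of finite sums of stalks. By Grothendieck's trace formula, $\det(1-sF,H^1)$ is the product of $\det(1-sF,H^0\oplus H^2)$ and of the series $\det(1-s^{\deg y}F_y,\scrG_{\bar y})^{-1}$ for the closed points $y$. So its coefficients are integral.}
By (b), the outer terms of \eqref{eq:leray} are thus integral, and so is $H^I$. Lemma \ref{lem:inv} (i), applied with $G=\Gal(\bar K/K)$, $P=I$ and $r=1$, shows that $H$ is integral.
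\end{proof}

\begin{rmk}
The closest earlier argument is that of \cite{DE}. From it we keep the covering which makes $\scrC$ small, the use of Abhyankar's lemma on a model, and the appeal to \cite{DeInt} on the special fiber. There the whole of $H^1_c(\bar V,\scrC)$ is computed from nearby cycles. To determine those, one takes a semi-stable model of the marked curve, filters $\scrC$ locally using the unipotence of the monodromy, and applies Picard--Lefschetz theory to the graded pieces at three kinds of points. Once only $H^I$ is asked for, all these steps disappear. The model comes from resolution of surfaces alone, which is the starting point of the proofs of semi-stable reduction in \cite{DM} and \cite{AW}.

Computing over $K^u$ on a regular model is an idea from \cite{E}, \S2, where the passage to $K^u$ is credited to Bloch. Remark 2.3 there deduces from Gabber's purity theorem the integrality of $H^i(V\otimes_KK^u,\Q_\ell)$ for $V$ smooth projective with a regular model. Integrality over $\bar K$ is proved separately in \cite{E}, \S3, by semi-stable alterations and the weight spectral sequence. What is added here is to deduce the statement over $\bar K$ from the one over $K^u$, and to let the same lemma handle the coefficients. Zheng \cite{Zh} takes Theorem \ref{thm:int} as an input and extends it to the six operations and to nearby cycles. General results on integrality along a boundary, in the spirit of (a) and (b), are found there and in \cite{LZ}, \S3.
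\end{rmk}

\end{document}
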